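\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\title[Weights of top-dimensional classes]{Robot motion planning, weights of top-dimensional classes, and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\uhd}{\operatorname{\underline{hd}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

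\begin{abstract}
The topological complexity of an aspherical space depends only on its fundamental group, and it is a problem of Farber to express it in algebraic terms. In this paper we solve the problem for finitely generated torsion-free nilpotent groups: a nilmanifold of dimension $n$ has topological complexity $2n-z$, where $z$ is the rank of the centre of its fundamental group. We prove the same formula, up to passage to a subgroup of finite index, for all virtually solvable groups with a finite classifying complex and for all torsion-free cocompact lattices in real algebraic groups. The corresponding lower bound holds without passing to a subgroup. It is obtained by finding the weights, in the sense of Farber and Grant, of the rational cohomology classes of top degree. All the results extend to sequential topological complexity.
\end{abstract}

\maketitle

\section{Introduction}

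A motion planning algorithm for a mechanical system with configuration space $X$ is a rule which produces, from any two points of $X$, a path joining them. Farber's topological complexity $\TC(X)$ measures how discontinuous such a rule has to be \cite{Far03}. More generally, for $r\ge 2$ consider the fibration
\begin{equation}\label{path}
p_r\co X^I\to X^r,\qquad p_r(\gamma)=\bigl(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\bigr).
\end{equation}
The sequential topological complexity $\TC_r(X)$ of Rudyak \cite{Rud} is the least $k$ such that $X^r$ is covered by $k+1$ open sets over each of which $p_r$ has a section, and $\TC=\TC_2$.

If $X$ is aspherical with fundamental group $\pi$, these numbers depend only on $\pi$ and are denoted $\TC_r(\pi)$. Farber \cite{Far06} asked for a description of $\TC(\pi)$ in terms of the algebra of $\pi$. The problem is open in general; see \cite{Ori} for a recent account. The answer is known, among other cases, for right-angled Artin groups \cite{CP}, for hyperbolic groups \cite{Dra,HL} and for certain toral relatively hyperbolic groups \cite{Li}.

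For a finitely generated torsion-free nilpotent group of rank $n$, with centre of rank $z$, Grant \cite{Gra} proved that $\TC(\pi)\le 2n-z$. The standard lower bounds are far from this. The zero-divisors cup-length with real coefficients never exceeds $n$ (Remark \ref{zcl}). The method of Farber and Mescher \cite{FM} gives
\begin{equation}\label{efmo}
\TC_r(\pi)\ \ge\ r\cdot\cd\pi-\max_{g\ne1}\,\cd C(g)
\end{equation}
for any group with a finite classifying complex \cite{EFMO}, where $C(g)$ is the centraliser of $g$. For $r=2$ this too reduces to $n$ as soon as there is a centre.

In this paper we show that Grant's bound is always attained, as a special case of a theorem about two much larger classes of groups. The elements of $\pi$ having finitely many conjugates form a subgroup $F$, which we call the \emph{virtual centre}. Suppose that $\pi$ is torsion-free, and is either virtually solvable with a finite classifying complex or a cocompact lattice in a real linear algebraic group. Our main result, Theorem \ref{main}, says that {\it $F$ is abelian of finite rank $f$, that
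\begin{equation}\label{bound}
\TC_r(\pi)\ \ge\ r\cdot\cd\pi-f,
\end{equation}
and that equality holds whenever $F$ is central and $\pi/F$ is torsion-free.} The last condition holds for nilpotent groups, for groups with $F=1$, and for a subgroup of finite index in every group under consideration. Without it the inequality can be strict, and we do not then determine $\TC_r(\pi)$.

We use the weights of cohomology classes introduced by Farber and Grant \cite{FG07,FG08}, which are recalled in \S\ref{secweight}. In \cite{FG08} classes of weight two are produced by cohomology operations. Here we show that each non-zero rational class of top degree has weight exactly the right-hand side of (\ref{bound}). The reason is that only the centralisers of \emph{generic} finite subsets of $\pi$ affect this weight. The other subsets may have very large centralisers, but together they form a complex whose equivariant homology vanishes in the top degree. This is proved in \S\ref{secflats}. In \S\ref{secupper} we recall the upper bound, and in \S\ref{secappl} we prove the main theorem and work out examples. Appendix A contains a lemma on finite subgroups, and Appendix B treats centralisers in lattices.

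{\em Topological complexity is normalised so that $\TC$ of a point is $0$; this is one less than in \cite{Far03,FG08}. All coefficient modules are rational vector spaces. We write $\cd$ for cohomological dimension over $\Z$ and $\hd$ for homological dimension over $\Q$. The integer $r\ge2$ is fixed.}

\section{Weights of cohomology classes of aspherical spaces}\label{secweight}

We begin with the definition from \cite{FG07,FG08}, applied to the fibration (\ref{path}).

\begin{definition}
Let $X$ be a connected CW complex and let $u$ be a cohomology class of $X^r$, possibly with local coefficients. We say that $\wgt(u)\ge w$ if $\phi^*u=0$ for every map $\phi\co Y\to X^r$ from a CW complex which is covered by $w$ open sets, over each of which $\phi$ lifts to $X^I$.
\end{definition}

Two properties follow at once. If $u\ne0$ then $\TC_r(X)\ge\wgt(u)$. For any map $g\co X'\to X$ one has $\wgt((g^r)^*u)\ge\wgt(u)$.

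From now on $X=K(\pi,1)$ and $G=\pi^r$. The group $G$ acts on the set
$$\Omega(\pi)=\{t=(t_1,\dots,t_r)\in\pi^r:\ t_1=1\}\qquad\text{by}\qquad (a\cdot t)_l=a_lt_la_1^{-1}.$$
The action is transitive, and the stabiliser of $(1,\dots,1)$ is the diagonal subgroup. Hence $p_r$ is fibre homotopy equivalent to the covering of $X^r$ with fibre $\Omega(\pi)$.

Let $E(\pi)$ be the simplicial set whose $k$-simplices are all the sequences $\sigma=(t^0,\dots,t^k)$ of elements of $\Omega(\pi)$. It is contractible, and $G$ acts on it. To a simplex $\sigma$ we associate the finitely generated subgroup
$$H_\sigma=\bigl\langle\,(t^i_l)^{-1}t^j_l\ :\ 0\le i,j\le k,\ 1\le l\le r\,\bigr\rangle\ \subset\ \pi .$$
If $\tau$ is a face of $\sigma$ then $H_\tau\subset H_\sigma$.

\begin{lemma}\label{stab}
One has $H_{a\sigma}=a_1H_\sigma a_1^{-1}$ for $a\in G$. The stabiliser of $\sigma$ in $G$ is isomorphic to the centraliser $C(H_\sigma)$ of $H_\sigma$ in $\pi$.
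\end{lemma}

\begin{proof}
The first claim is immediate from the formula for the action. The element $a$ fixes $\sigma$ if and only if $a_l=t^i_la_1(t^i_l)^{-1}$ for all $i$ and $l$. For given $a_1$ these equations are solvable precisely when $a_1$ commutes with the generators of $H_\sigma$, and the solution is then unique.
\end{proof}

We write $H^G_*(-;V)$ for equivariant homology with coefficients in a $\Q G$-module $V$, that is, the homology of the Borel construction \cite[VII.7]{Bro}. Thus $H^G_*(E(\pi);V)=H_*(G;V)$. The dual of $V$ is denoted $V^*$, and the $k$-skeleton of $E(\pi)$ is denoted $E^{(k)}$. The following lemma is a form of the equivariant description of topological complexity given in \cite{FGLO,FO}.

\begin{lemma}\label{skeleton}
If the map $H^G_m(E^{(k)};V)\to H_m(G;V)$ is zero, then every class in $H^m(X^r;V^*)$ has weight at least $k+1$.
\end{lemma}

\begin{proof}
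Suppose that $\phi\co Y\to X^r$ lifts over the open sets $U_0,\dots,U_k$, which cover $Y$. Let $\widetilde Y\to Y$ be the principal $G$-covering induced by $\phi$. The lifts give locally constant $G$-maps $s_i\co\widetilde U_i\to\Omega(\pi)$. Choose a partition of unity $\{\rho_i\}$ on $Y$ subordinate to the cover. Then $y\mapsto\sum_i\rho_i(y)s_i(y)$ is a $G$-map $\widetilde Y\to|E^{(k)}|$. So $\phi$ factors, up to homotopy, through the Borel construction on $E^{(k)}$. It therefore induces zero on $H_m(-;V)$, and by duality on $H^m(-;V^*)$.
\end{proof}

\section{Weights of top-dimensional classes and systems of flats}\label{secflats}

In this section we give a general condition which forces the classes of top degree to have large weight.

A subgroup $H$ is \emph{virtually contained} in $B$ if $H\cap B$ has finite index in $H$. The normaliser of $B$ in $\pi$ is denoted $N(B)$. For a group $W$ we write $\uhd W$ for its Bredon homological dimension with respect to the family of finite subgroups. This is the least $d$ such that the Bredon homology of the classifying space for proper actions $\underline EW$ vanishes above degree $d$ for all coefficient systems. It is at most the dimension of any model for $\underline EW$.

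\begin{definition}\label{flats}
A \emph{system of flats of dimension $n$} in $\pi$ is a conjugation invariant set of subgroups, called flats, with a conjugation invariant function $\rk$ from flats to $\{0,\dots,n\}$, such that the following hold.
\begin{enumerate}
\item[(F1)] For every finitely generated subgroup $H$ there is a smallest flat $B_H$ in which $H$ is virtually contained.
\item[(F2)] If $B\subsetneq B'$ are flats then $\rk B<\rk B'$.
\item[(F3)] Every flat satisfies $\hd B\le\rk B$, and $\uhd(P/B)\le n-\rk B$ for all subgroups $P$ with $B\subset P\subset N(B)$.
\end{enumerate}
A finitely generated subgroup $H$ is called \emph{generic} if $\rk B_H=n$.
\end{definition}

The example to keep in mind is a torsion-free nilpotent group of rank $n$, whose flats are its intersections with the rational connected subgroups of its Mal'cev completion.

By minimality, $H\subset H'$ implies $B_H\subset B_{H'}$, and $B_{xHx^{-1}}=xB_Hx^{-1}$. Taking $x\in H$ we see that
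\begin{equation}\label{normalises}
H\subset N(B_H).
\end{equation}
For a simplex $\sigma$ we abbreviate $B_{H_\sigma}$ to $B_\sigma$.

Let $P\subset\pi$ be a subgroup, so that $E(P)\subset E(\pi)$. Call a set $\A$ of flats \emph{$P$-admissible} if its members are contained in $P$, and it is closed under conjugation by $P$ and under passing to smaller flats. In this case
$$E(P,\A)=\{\sigma\in E(P):\ B_\sigma\in\A\}$$
is a simplicial subset of $E(P)$, invariant under $P^r$.

\begin{prop}\label{key}
Let $\A$ be $P$-admissible, and suppose that all its members have rank at most $j$. Then for every $\Q P^r$-module $V$,
$$H_q^{P^r}(E(P,\A);V)=0\qquad\text{for}\quad q>n+(r-1)j.$$
\end{prop}

\begin{proof}
We argue by induction on $j$, for all $P$ and $\A$ at once. For $j=-1$ the simplicial set is empty. Let $j\ge0$, and let $\A'\subset\A$ consist of the flats of rank less than $j$. The statement holds for $\A'$, so it is enough to prove the same vanishing for the pair $(E(P,\A),E(P,\A'))$.

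The rational chain complex $D$ of this pair has a basis consisting of the simplices $\sigma=(t^0,\dots,t^k)$ of $E(P,\A)$ with $\rk B_\sigma=j$. For such a simplex put $B=B_\sigma$ and $N=P\cap N(B)$. By (\ref{normalises}) we have $H_\sigma\subset N$, so the coset $t^i_lN$ does not depend on $i$. Call
$$(B;\ t^0_2N,\dots,t^0_rN)$$
the \emph{type} of $\sigma$. By (F2), a face of $\sigma$ either has the same type as $\sigma$ or lies in $E(P,\A')$. Hence $D$ is a direct sum of subcomplexes indexed by the types.

The group $P^r$ permutes the summands. The element $a$ replaces $B$ by $a_1Ba_1^{-1}$ and the coset $t_lN$ by $a_lt_lNa_1^{-1}$. Every orbit therefore contains a type of the form $(B;N,\dots,N)$, and the stabiliser of this type is $N^r$. Let $\A_B$ be the set of flats contained in $B$, and put $\A'_B=\A_B\setminus\{B\}$. Both sets are $N$-admissible, and the summand of type $(B;N,\dots,N)$ is the chain complex of the pair $(E(N,\A_B),E(N,\A'_B))$. Shapiro's lemma gives
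$$H_q^{P^r}\bigl(E(P,\A),E(P,\A');V\bigr)=\bigoplus_B H_q^{N^r}\bigl(E(N,\A_B),E(N,\A'_B);V\bigr),$$
where $B$ runs through representatives of the $P$-conjugacy classes in $\A\setminus\A'$.

By (F2) the members of $\A'_B$ have rank at most $j-1$. By induction, the equivariant homology of $E(N,\A'_B)$ vanishes above degree $n+(r-1)(j-1)$, and this number is at most $n+(r-1)j-1$. In view of the exact sequence of the pair, it remains to show that
\begin{equation}\label{remains}
H_q^{N^r}(E(N,\A_B);V)=0\qquad\text{for}\quad q>n+(r-1)j.
\end{equation}

Put $W=N/B$, and let $E_\fin(W)\subset E(W)$ consist of the simplices $\tau$ for which $H_\tau$ is finite. A simplex $\sigma$ of $E(N)$ lies in $E(N,\A_B)$ if and only if $H_\sigma$ is virtually contained in $B$, that is, has finite image in $W$. Thus $E(N,\A_B)$ is the preimage of $E_\fin(W)$ under the projection $E(N)\to E(W)$.

The resulting $N^r$-map $E(N,\A_B)\to E_\fin(W)$ is a homotopy equivalence. Indeed, any section $s$ of the projection $\Omega(N)\to\Omega(W)$, $t\mapsto\bar t$, induces a right inverse. The simplices $(t^0,\dots,t^i,s\bar t^{\,i},\dots,s\bar t^{\,k})$ have degenerate images in $E_\fin(W)$, so they lie in $E(N,\A_B)$, and they define a homotopy from the identity to the other composite.

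Since $B^r$ acts trivially on $E_\fin(W)$, there is a Hochschild--Serre spectral sequence
$$H_p^{W^r}\bigl(E_\fin(W);H_m(B^r;V)\bigr)\ \Longrightarrow\ H^{N^r}_{p+m}(E(N,\A_B);V).$$
By (F3) the left-hand side vanishes for $m>rj$. By Lemma \ref{finite} in Appendix A it vanishes for $p>\uhd W$, and $\uhd W\le n-j$ by (F3). As $(n-j)+rj=n+(r-1)j$, we obtain (\ref{remains}).
\end{proof}

We can now estimate the weights.

\begin{thm}\label{weight}
Let $\pi$ have a system of flats of dimension $n$, and suppose that $\hd C(H)\le f$ for every generic subgroup $H$. Then for any $\Q G$-module $V$, every class $u\in H^{rn}(X^r;V^*)$ satisfies
$$\wgt(u)\ \ge\ rn-f.$$
In particular, if $\hd\pi=n$ then $\TC_r(\pi)\ge rn-f$.
\end{thm}

\begin{proof}
Write $E=E(\pi)$, and let $E'\subset E$ consist of the simplices $\sigma$ for which $H_\sigma$ is not generic. Apply Proposition \ref{key} with $P=\pi$ and $j=n-1$. Since $n+(r-1)(n-1)<rn$, we find that $H^G_{rn}(E';V)=0$. Consequently
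\begin{equation}\label{inj}
H_{rn}(G;V)=H^G_{rn}(E;V)\ \to\ H^G_{rn}(E,E';V)
\end{equation}
is injective.

Put $k=rn-f-1$; we may assume that $k\ge0$. The equivariant homology of the pair $(E^{(k)},E^{(k)}\cap E')$ is computed by a spectral sequence with
$$E^1_{p,q}=\bigoplus_\sigma H_q(G_\sigma;V).$$
Here $p\le k$, the simplex $\sigma$ runs through representatives of the orbits of non-degenerate $p$-simplices outside $E'$, and $G_\sigma$ is its stabiliser. By Lemma \ref{stab} these groups vanish for $q>f$. Since $k+f<rn$, it follows that $H^G_{rn}(E^{(k)},E^{(k)}\cap E';V)=0$.

The composite of $H^G_{rn}(E^{(k)};V)\to H_{rn}(G;V)$ with the injection (\ref{inj}) factors through this zero group. Hence the first map is zero, and Lemma \ref{skeleton} gives the estimate.

If $\hd\pi=n$, choose a module $U$ with $H_n(\pi;U)\ne0$. For $V=U^{\otimes r}$ the K\"unneth theorem shows that $H^{rn}(X^r;V^*)\ne0$, which proves the last claim.
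\end{proof}

\begin{remark}
The isotropy spectral sequence used in this proof plays the role of the spectral sequence of \cite{FM,EFMO}. The idea of treating the points with large isotropy separately comes from Dranishnikov \cite{Dra}, Li \cite{Li} and Hughes and Li \cite{HL}; in their setting the centralisers are abelian and do not overlap. The induction on the rank in Proposition \ref{key} is modelled on the construction of classifying spaces for families due to L\"uck and Weiermann \cite{LW}.
\end{remark}

\section{Motion planning and central subgroups}\label{secupper}

The upper bound which we need is due to Grant \cite{Gra} for $r=2$. We include its short proof.

\begin{lemma}\label{upper}
Let $Z$ be a central subgroup of $\pi$, embedded diagonally in $G=\pi^r$. Then
$$\TC_r(\pi)\ \le\ \cd(G/Z)\ \le\ (r-1)\cd\pi+\cd(\pi/Z).$$
\end{lemma}

\begin{proof}
The subgroup $Z$ acts trivially on $\Omega(\pi)$. So the covering of $X^r$ with fibre $\Omega(\pi)$ is induced from a covering of $K(G/Z,1)$, and $\TC_r(\pi)$ is at most the normalised Lusternik--Schnirelmann category of that space. This category equals $\cd(G/Z)$, by the theorem of Eilenberg and Ganea \cite{EG} as completed by Stallings and Swan. Projection to the first coordinate maps $G/Z$ onto $\pi/Z$ with kernel $\pi^{r-1}$, which gives the second inequality.
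\end{proof}

\section{Topological complexity of solvable groups and lattices}\label{secappl}

In this section we apply Theorem \ref{weight}. The flats will be defined by means of the Zariski topology.

Let $\pi$ be a torsion-free subgroup of $GL_m(\C)$. For a subgroup $H\subset\pi$, let $\mathbf H$ be the identity component of its Zariski closure, and put $H^0=\pi\cap\mathbf H$. The subgroup $H\cap H^0$ has finite index in $H$ and is dense in $\mathbf H$. It follows that $(H^0)^0=H^0$ and $C(H)\subset C(H^0)$. The operation $H\mapsto H^0$ preserves inclusions, and takes the same value on a group and on its subgroups of finite index. Therefore, if $B=B^0$, then
\begin{equation}\label{virt}
H\text{ is virtually contained in }B\iff H^0\subset B.
\end{equation}

An element lies in the virtual centre $F$ if and only if it centralises a subgroup of finite index. Hence $F=C(\pi^0)$. The subgroup $F\cap\pi^0$ is central and of finite index in $F$. By Schur's theorem the commutator subgroup of $F$ is finite, and so $F$ is abelian. We denote its rank $\dim_\Q(F\otimes\Q)$ by $f$. Every subgroup of $F$ has homological dimension at most $f$.

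We write $h$ for Hirsch length, and we use three results on virtually solvable groups $W$ with $h(W)<\infty$. First, $\hd W=h(W)$, by Stammbach \cite{Sta}. Second, $\uhd W=h(W)$, by Flores and Nucinkis \cite{FN}. Third, if $W$ is torsion-free then it embeds in some $GL_m(\Q)$; see \cite[Chapter 5]{LR}.

\begin{prop}\label{solv}
Let $\pi$ be a torsion-free virtually solvable group of finite Hirsch length $n$. Then $\pi$ has a system of flats of dimension $n$ such that $C(H)\subset F$ for every generic $H$.
\end{prop}

\begin{proof}
Embed $\pi$ in $GL_m(\Q)$. Take as flats the subgroups $B$ with $B=B^0$, and put $\rk B=h(B)$. By (\ref{virt}), condition (F1) holds with $B_H=H^0$. Condition (F3) follows from the results just quoted, since $h(P/B)\le n-h(B)$.

For (F2), let $B\subset B'$ be flats with $h(B)=h(B')$; we show that they are equal. Their Zariski closures $\mathbf B\subset\mathbf B'$ are connected solvable groups defined over $\Q$. By the Lie--Kolchin theorem, $D=[B',B']$ consists of unipotent matrices. It is therefore a torsion-free nilpotent group. As $D$ is normal in $B'$, additivity of Hirsch length gives $h(B\cap D)=h(D)$, so every element of $D$ has a positive power in $B$. A unipotent matrix lies in the Zariski closure of the group generated by any of its positive powers. Hence $D\subset\pi\cap\mathbf B=B$.

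It follows that $\mathbf B$ is normal in $\mathbf B'$, and that $B'/B$ is an abelian group of Hirsch length zero, that is, a torsion group. It embeds in the group of rational points of the linear algebraic group $\mathbf B'/\mathbf B$. Torsion groups of rational matrices are finite, so $B$ has finite index in $B'$. Thus $B=B^0=(B')^0=B'$.

Finally, if $H$ is generic then $H^0=\pi^0$ by (F2), and $C(H)\subset C(\pi^0)=F$.
\end{proof}

The corresponding statement for lattices is proved in Appendix B.

\begin{prop}\label{latt}
Let $L$ be the group of real points of a linear algebraic group defined over $\R$. Let $\pi\subset L$ be a torsion-free discrete cocompact subgroup, and put $n=\cd\pi$. Then $\pi$ has a system of flats of dimension $n$ such that $C(H)\subset F$ for every generic $H$. Moreover, if $\pi/F$ is torsion-free then $\cd(\pi/F)\le n-f$.
\end{prop}

Our main result is the following.

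\begin{thm}\label{main}
Let $\pi$ be a torsion-free group of one of the following types:
\begin{enumerate}
\item[(a)] a virtually solvable group with a finite classifying complex;
\item[(b)] a discrete cocompact subgroup of a real linear algebraic group.
\end{enumerate}
Let $n=\cd\pi$, and let $f$ be the rank of the virtual centre $F$. Then for every $r\ge2$ the following hold.
\begin{enumerate}
\item[(i)] $\TC_r(\pi)\ge rn-f$.
\item[(ii)] If $F$ is central and $\pi/F$ is torsion-free, then $\TC_r(\pi)=rn-f$.
\item[(iii)] Some subgroup of finite index in $\pi$ satisfies the hypothesis of {\rm(ii)}. The minimum of $\TC_r$ over all subgroups of finite index equals $rn-f$.
\item[(iv)] For any $\Q G$-module $V$, every non-zero class in $H^{rn}(\pi^r;V^*)$ has weight exactly $rn-f$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a) we use two further results. A solvable group is of type FP if and only if it is torsion-free and constructible, and its cohomological dimension then equals its Hirsch length \cite{Kro}. Quotients of constructible solvable groups are constructible \cite{BB}. By Serre's theorem on subgroups of finite index \cite[VIII.3]{Bro}, it follows that $n=h(\pi)$, and that $\cd(\pi/F)=n-f$ if $\pi/F$ is torsion-free.

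In both cases $\hd\pi=n$: by Stammbach's theorem in case (a), and in case (b) because $\pi$ is the fundamental group of a closed aspherical $n$-manifold. Statement (i) now follows from Theorem \ref{weight} together with Proposition \ref{solv} or \ref{latt}. Statement (ii) follows from (i) and Lemma \ref{upper} with $Z=F$.

A subgroup $\pi'$ of finite index is again of type (a) or (b), and its virtual centre is $F\cap\pi'$. So it has the same invariants $n$ and $f$. Let $Z=F\cap\pi^0$, which is the centre of $\pi^0$. The finitely generated group $\pi^0/Z$ embeds in the quotient of the Zariski closure of $\pi^0$ by its centre, and so it is linear in characteristic zero. By Selberg's lemma it has a torsion-free subgroup of finite index. Let $\pi'\subset\pi^0$ be the preimage of this subgroup. The virtual centre of $\pi'$ is $Z$, which is central, and $\pi'/Z$ is torsion-free. Together with (i) and (ii) this proves (iii).

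In (iv), the weight is at least $rn-f$ by Theorem \ref{weight}. By the transfer, the class remains non-zero on $(\pi')^r$. Restriction does not lower weight, so the weight is at most $\TC_r(\pi')=rn-f$.
\end{proof}

A group has \emph{unique roots} if $x^k=y^k$ with $k\ge1$ implies $x=y$. In such a group, an element commuting with $x^k$ commutes with $x$. Hence $F$ is the centre, and $\pi/F$ is torsion-free. Torsion-free nilpotent groups have unique roots. So do the lattices in a solvable Lie group whose exponential map is bijective, and these lattices are polycyclic. We obtain:

\begin{cor}\label{nil}
Let $M$ be a closed nilmanifold of dimension $n$, or more generally the quotient of an $n$-dimensional exponential solvable Lie group by a lattice. Let $z$ be the rank of the centre of $\pi_1(M)$. Then
$$\TC_r(M)=rn-z\quad\text{for all }r\ge2,\qquad\text{and in particular}\qquad \TC(M)=2n-z.$$
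\end{cor}

For example, a Heisenberg manifold of dimension $2k+1\ge 3$ has topological complexity $4k+1$. The group of upper unitriangular $m\times m$ integer matrices, $m\ge2$, has topological complexity $m(m-1)-1$.

\begin{remark}\label{zcl}
By Nomizu's theorem \cite{Nom}, the real cohomology of an $n$-dimensional nilmanifold is computed by a differential algebra $\Lambda$ which is exterior on $n$ generators of degree one. The multiplication $\Lambda\otimes\Lambda\to\Lambda$ is onto, so each zero-divisor is represented by a cocycle in its kernel. This kernel is generated by $n$ elements of degree one, and its $(n+1)$-st power is zero. Thus the real zero-divisors cup-length is at most $n$. It is smaller than $\TC(M)$ for every nilmanifold other than a torus, and the ratio can be arbitrarily close to two.
\end{remark}

Since weights do not decrease under pull-back, the theorem also applies to manifolds which are not aspherical.

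\begin{cor}
Let $M$ be a closed oriented aspherical $n$-manifold with fundamental group of type {\rm(a)} or {\rm(b)}. Let $M'$ be a closed oriented $n$-manifold admitting a map of non-zero degree to $M$. Then $\TC_r(M')\ge rn-f$. If $F=1$ then $\TC_r(M')=rn$.
\end{cor}

\begin{proof}
A generator of $H^{rn}(M^r;\Q)$ has weight $rn-f$ and pulls back to a non-zero class. The upper bound $rn$ is the dimension of $(M')^r$.
\end{proof}

Next we consider torus bundles over the circle.

\begin{cor}\label{torus}
Let $A\in GL_m(\Z)$ be different from the identity, and suppose that no eigenvalue of $A$ is a root of unity other than $1$. Then the mapping torus $M_A$ of $A\co T^m\to T^m$ satisfies
$$\TC(M_A)=2m+2-\dim\ker(A-I).$$
\end{cor}

\begin{proof}
Here $\pi=\Z^m\rtimes_A\Z$. The matrix $A$ has infinite order, so $F$ consists of the vectors of $\Z^m$ fixed by some positive power of $A$. The matrices $I+A+\dots+A^{k-1}$ are invertible over $\Q$, and therefore $F=\ker(A-I)$. This subgroup is central and $\pi/F$ is torsion-free, so Theorem \ref{main}(ii) applies.
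\end{proof}

\begin{remark}
Farber and Grant \cite{FG08} asked whether, in our normalisation, $\TC+1$ of the total space of a fibration is at most the product of the corresponding numbers for the base and the fibre. They observed that the Klein bottle might be a counterexample, and Cohen and Vandembroucq \cite{CV} confirmed this by showing that its topological complexity is $4$. Corollary \ref{torus} gives orientable counterexamples in every dimension $m+1\ge3$. If $A\in SL_m(\Z)$ has no root of unity as an eigenvalue, then $\TC(M_A)+1=2m+3$, whereas the product is $2(m+1)$.
\end{remark}

Theorem \ref{main} is not restricted to manifolds. For instance, the Baumslag--Solitar group $\langle a,b\mid bab^{-1}=a^k\rangle$ with $|k|\ge2$ has $F=1$, and so $\TC_r=2r$. The finiteness assumption in (a) can even be dropped, at the cost of an ambiguity of one. Let $\pi$ be any torsion-free virtually solvable group of finite Hirsch length $n$ which satisfies the hypothesis of (ii). Then $G/F$ is countable and torsion-free of Hirsch length $rn-f$, so $\cd(G/F)\le rn-f+1$ by \cite{FN}. Theorem \ref{weight}, Proposition \ref{solv} and Lemma \ref{upper} give $rn-f\le\TC_r(\pi)\le rn-f+1$.

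The hypothesis of (ii) cannot be omitted, since for the Klein bottle $2n-f=2$. By (iv), such an excess is not detected by the weights of the rational classes of top degree.

\medskip\noindent
{\bf Question:} What is the topological complexity of a closed flat manifold? Does inequality (\ref{bound}) hold for the fundamental group of every closed aspherical manifold?

\section*{Appendix A: Simplices spanning finite subgroups}

Here we prove the lemma used in Proposition \ref{key}. Recall that $E_\fin(W)$ consists of the simplices $\sigma$ of $E(W)$ for which $H_\sigma$ is finite.

\begin{lemma}\label{finite}
For any group $W$ and any $\Q W^r$-module $U$, one has
$$H_p^{W^r}(E_\fin(W);U)=0\qquad\text{for}\quad p>\uhd W.$$
\end{lemma}

\begin{proof}
Let $Y$ be a simplicial model for $\underline EW$. Thus $Y^H$ is contractible for finite subgroups $H$ and empty for infinite ones. For $t\in\Omega(W)$ consider the simplicial subset
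$$Y_t=\{(t_1y,\dots,t_ry):\ y\in Y\}\subset Y^r,$$
and let $T$ be the union of all the $Y_t$. One has $aY_t=Y_{a\cdot t}$ for $a\in W^r$. For a simplex $\sigma=(t^0,\dots,t^k)$ of $E(W)$, the first projection identifies the intersection $Y_\sigma=\bigcap_iY_{t^i}$ with $Y^{H_\sigma}$.

Consider the Mayer--Vietoris double complex $\bigoplus_\sigma C_*(Y_\sigma;\Q)$, where $\sigma$ runs through the simplices of $E(W)$. It maps equivariantly to $C_*(E_\fin(W);\Q)$ and to $C_*(T;\Q)$. The first map is a quasi-isomorphism because $Y_\sigma$ is contractible for $\sigma\in E_\fin(W)$ and empty otherwise. The second is a quasi-isomorphism because the $Y_t$ cover $T$. Hence $E_\fin(W)$ and $T$ have the same equivariant homology.

A $p$-simplex of $T$ is an $r$-tuple of $p$-simplices of $Y$ lying in a single $W$-orbit. So $C_p(T;\Q)$ has one summand $\Q[(W/H)^r]$ for each orbit $W/H$ of $p$-simplices of $Y$. The groups $H$ are finite, so these modules are projective over $\Q W^r$. The equivariant homology of $T$ is therefore the homology of $C_*(T;\Q)\otimes_{W^r}U$. This is the Bredon chain complex of $Y$ for the coefficient system
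$$W/H\ \longmapsto\ \Q[(W/H)^r]\otimes_{W^r}U,$$
and its homology vanishes above degree $\uhd W$.
\end{proof}

\section*{Appendix B: Centralisers in cocompact lattices}

In this appendix we prove Proposition \ref{latt}, keeping the notation of \S\ref{secappl}.

For a Lie group $J$ with finitely many components put $d(J)=\dim J/K$, where $K$ is a maximal compact subgroup. The contractible manifold $J/K$ is a classifying space for proper actions of every discrete subgroup of $J$; see \cite[\S4]{Luc}. In particular, a torsion-free cocompact lattice in $J$ is the fundamental group of a closed aspherical manifold of dimension $d(J)$, and so $d(L)=n$. If $J'\subset J$ is a closed subgroup with finitely many components, then $d(J')\le d(J)$. If in addition $J'$ is normal, then $d(J/J')=d(J)-d(J')$. The group of real points of an algebraic group has finitely many components.

For any subset $S\subset\pi$, the centraliser $C(S)$ of $S$ in $\pi$ is cocompact in the centraliser $C_L(S)$ of $S$ in $L$. For finite $S$ this is a result of Selberg \cite[1.13 and 1.14]{Rag}. The general case follows, since the Zariski topology is Noetherian.

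\begin{lemma}\label{cent}
Let $B$ be one of the groups $C(S)$ or $C(S)^0$, where $S\subset\pi$. Then $B$ is the fundamental group of a closed aspherical manifold. Every subgroup of $N(B)/B$ has a classifying space for proper actions of dimension at most $n-\cd B$.
\end{lemma}

\begin{proof}
Let $J_B$ be the group of real points of the Zariski closure of $B$. Then $B=\pi\cap J_B$, and $J_B$ is a closed subgroup of $C_L(S)$. The group $B$ has finite index in $C(S)$, so it is cocompact in $C_L(S)$ and hence in $J_B$. This proves the first claim and shows that $\cd B=d(J_B)$.

Let $J$ be the normaliser of $J_B$ in $L$. It is a real algebraic group containing $N(B)$, and $N(B)/B$ embeds in $J/J_B$. Since $B$ is cocompact in $J_B$, every compact subset of $J/J_B$ meets the image in a finite set: the corresponding cosets of $B$ have representatives in a compact subset of $J$. So the image is discrete. Finally, $d(J/J_B)=d(J)-d(J_B)\le n-\cd B$.
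\end{proof}

\begin{proof}[Proof of Proposition \ref{latt}]
Take as flats the groups $C(S)^0$ with $S\subset\pi$, and put $\rk B=\cd B$. Condition (F3) follows from Lemma \ref{cent}.

For (F1), given $H$ put $S=C(H^0)$ and $B_H=C(S)^0$. Since $H^0\subset C(S)$, we have $H^0\subset B_H$, so $H$ is virtually contained in $B_H$ by (\ref{virt}). Suppose that $H$ is virtually contained in a flat $C(S')^0$. Then $H^0\subset C(S')$, again by (\ref{virt}). Hence $S'\subset S$, and $B_H\subset C(S')^0$.

For (F2), let $B\subsetneq B'$ be flats. Then $B$ has infinite index in $B'$, since otherwise $B=B^0=(B')^0=B'$. By Lemma \ref{cent}, $B'$ is a Poincar\'e duality group. A subgroup of infinite index in such a group has smaller cohomological dimension, by Strebel's theorem \cite{Str}.

If $H$ is generic then, by the same theorem, $B_H$ has finite index in $\pi$. The set $S=C(H^0)$ centralises $B_H$, and so $C(H)\subset S\subset F$.

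Lastly, apply Lemma \ref{cent} to the normal subgroup $F=C(\pi^0)$. It shows that $F$ is finitely generated, so that $\cd F=f$, and that $\pi/F$ has a classifying space for proper actions of dimension at most $n-f$. If $\pi/F$ is torsion-free, then $\cd(\pi/F)\le n-f$.
\end{proof}

\end{document}
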